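# Quantum statistics on graphs at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the configuration spaces of $n$ particles on a fixed graph with $N$ vertices, without subdividing it and with $n$ as large as $N-O(1)$. Suppose that deleting at most $6i+6$ vertices always leaves a component with at least $N-s$ vertices. We prove that, for all $n\le N-2s-1$, the integral homology in degree $i$ is determined by configurations of at most $s$ particles. Rational homological stability and representation stability, which fail for metric graphs, therefore hold on lattices in every degree and at every density. For cubic lattice graphs the stable range we obtain has the optimal order. We also show that a fine cubical lattice on any compact connected triangulated manifold of dimension at least two reproduces the integral homology of the continuum configuration space in a given degree, provided a bounded number of sites is left vacant.

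## 1. Introduction

The exchange statistics available to identical particles is governed by the topology of their configuration space [17]. For particles in a space $M$, let $F_n(M)$ be the space of $n$-tuples of distinct points and let $C_n(M)=F_n(M)/S_n$. Abelian statistics are described by the characters of $H_1(C_n(M))$. The higher cohomology groups contain the characteristic classes of non-abelian statistics [19].

Harrison, Keating and Robbins [12] applied this point of view to tight-binding models, in which particles hop between the vertices of a graph $\Gamma$. The configuration space is then the cell complex $\mathcal D^n(\Gamma)$ introduced by Abrams [1]. For sufficiently subdivided graphs its first homology was computed by Ko and Park [15] and by Harrison, Keating, Robbins and Sawicki [13]. A central conclusion of [13] is a *building-up principle*. On a $2$-connected graph $H_1$ is independent of $n\ge2$, and every $n$-particle topological gauge potential can be assembled from a two-particle one.

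This principle has two limitations. First, it concerns dilute systems. The graph must be subdivided until each of its edges can hold all the particles, so that $\mathcal D^n(\Gamma)\simeq C_n(\Gamma)$. A square lattice violates this condition already for three particles, whereas in a many-body problem the lattice is given and $n$ is proportional to the number of sites.

Second, the principle does not extend to higher degrees. The Betti numbers of $C_n(\Gamma)$ typically grow polynomially with $n$, and two adjacent vertices of valence at least three suffice to make $b_2$ unbounded [3]. The cohomology of $F_n(\Gamma)$ is not in general representation stable either; see [21]. For manifolds, on the other hand, both kinds of stability hold with rational coefficients [6, 8].

Much less is known about crowded systems. Connectedness of the labelled configuration space is the subject of the sliding puzzle theorems of Wilson [24] and of Kornhauser, Miller and Spirakis [16]. In higher degrees, work has concentrated on a rectangle of the square lattice with its plaquettes filled in, which is a model for hard squares [2, 20]. In that case González, Kahle and Wawrykow [11] proved that the homology in a given degree agrees with that of $F_n(\mathbb R^2)$ in a range that includes crowded rectangles. This is the closest earlier result. We know of no stability theorem in higher degrees for general graphs at positive density.

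Here we show that keeping the graph fixed removes both limitations. If no small set of vertices cuts off a large part of the graph, then a building-up principle holds in every degree, until only a bounded number of vacancies remains. No assumption is made about valence, planarity or symmetry. The result extends to cell complexes, and this gives a comparison with the continuum on manifolds of any dimension $d\ge2$.

The proof measures how much homology depends jointly on many particles by taking iterated differences of the maps that forget a particle. This device is familiar from the theory of FI-modules [8] and from manifold calculus [23]. The new step is a vanishing theorem for these differences. We show that, in the lowest degree where such a difference could be non-zero, a cycle can be moved off any prescribed site of the main component, and the occupant of a site can be transported anywhere. Adding an edge to the graph is then injective on homology, and the problem reduces to the complete graph.

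Section 2 contains examples and the statements of the main results. Section 3 introduces the chain complexes we use, and Section 4 proves the vanishing theorem. Stability is deduced in Section 5 and the comparison with the continuum in Section 6. Section 7 describes an $\mathfrak{sl}_2$ symmetry present on every graph and uses it to show that our bounds have the right order. A lemma about dilute systems is proved in the appendix.

## 2. Quantum statistics at finite density

All graphs are finite and simple, and $N$ denotes the number of vertices. For a graph, or more generally a finite regular cell complex $X$, and a finite set $I$ of labels, let
$$\mathcal F^I(X)\subset X^I$$
be the union of all products of pairwise disjoint closed cells. We write $\mathcal F^n(X)$ when $I=\{1,\dots,n\}$, and put $\mathcal D^n(X)=\mathcal F^n(X)/S_n$. For $J\subset I$ there is a forgetful map $\mathcal F^I(X)\to\mathcal F^J(X)$. Homology has integer coefficients unless stated otherwise, and $b_i$ is the $i$th rational Betti number.

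### 2.1 Two examples

The dilute classification does not survive unchanged at finite density. For the non-planar $3$-connected graph $K_{3,3}$ it gives $H_1=\mathbb Z^4\oplus\mathbb Z_2$, that is, four Aharonov–Bohm phases and the choice between bosons and fermions. However, $\mathcal D^3(K_{3,3})$ has $20$, $54$, $36$ and $6$ cells in dimensions $0,1,2,3$, so its Euler characteristic is $-4$. It is connected, and $b_3=0$ because each square lies in only one cube. Hence $b_1\ge5$, and a further continuous phase appears at half filling.

The building-up principle can fail as well. A long ladder is $2$-connected, but a particle hopping along a rung prevents all others from passing. Proposition 3 below shows that the first Betti number of its configuration space increases strictly until $n$ is close to $N/2$.

### 2.2 Graphs without small separators

Ordinary connectivity is too restrictive a hypothesis for lattices, since deleting the neighbours of a site isolates it. What matters is how much can be cut off.

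**Definition 1.** A graph $\Gamma$ is *$(k,s)$-connected* if, for every set $W$ of at most $k$ vertices, some component of $\Gamma-W$ has at least $N-s$ vertices.

A $(k+1)$-connected graph is $(k,k)$-connected. The cubic lattice graph $\Lambda^d_L$ on $\{0,\dots,L\}^d$, where $d\ge2$ and $L\ge k$, is $(k,\lfloor k^{d/(d-1)}\rfloor)$-connected (Lemma 1). In both cases $s$ does not depend on the size of the graph.

**Theorem 1.** *Let $i\ge0$, let $\Gamma$ be a $(6i+6,s)$-connected graph, and let $n\le N-2s-1$.*

*(a) For every abelian group $A$, the forgetful maps induce an isomorphism*
$$\operatorname*{colim}_{J\subset\{1,\dots,n\},\ |J|\le 2s+2}H^i(\mathcal F^J(\Gamma);A)\ \cong\ H^i(\mathcal F^n(\Gamma);A).$$

*(b) If $n\ge s$, then $b_i(\mathcal D^n(\Gamma))=b_i(\mathcal D^s(\Gamma))$.*

*(c) If $n\ge 2s$, the character of $S_n$ on $H^i(\mathcal F^n(\Gamma);\mathbb Q)$ is given by a polynomial, independent of $n$, in the numbers of cycles of each length. In this range $b_i(\mathcal F^n(\Gamma))$ is a polynomial in $n$ of degree at most $s$.*

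Part (a) is the building-up principle. Every cohomology class is a sum of classes involving boundedly many particles, and all relations between these come from boundedly many particles too. For $i=1$ and $A=U(1)$ this is a statement about topological gauge potentials. Parts (b) and (c) are the lattice counterparts of the theorems of Church [6] and of Church, Ellenberg and Farb [8].

On cubic lattices the stable range is not linear in $i$, and Theorem 1 gives its true order.

**Theorem 2.** *For each $d\ge2$ there are constants $c_d,c_d'>0$ with the following property. For every $i\ge1$ and all sufficiently large $L$, the Betti number $b_i(\mathcal D^n(\Lambda^d_L))$ is strictly increasing in $n$ for $i\le n\le c_d\,i^{d/(d-1)}$, and is constant for*
$$c_d'\,i^{d/(d-1)}\le n\le N-c_d'\,i^{d/(d-1)}.$$

### 2.3 Lattices with plaquettes

Filling in the plaquettes of a lattice removes the Aharonov–Bohm phases around them. It is then natural to ask whether what remains is the statistics of the continuum.

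Let $Y$ be a union of faces of a cube $[0,1]^a$. We call $Y$ *thick* if its maximal faces have dimension at least two, and any two of them are joined by a sequence of maximal faces in which consecutive terms share an edge. Let $Y_L$ be the cubical complex obtained by dividing each coordinate interval into $L$ equal parts, and let $N_L$ be its number of vertices.

Every compact connected triangulated manifold of dimension at least two, with or without boundary, is homeomorphic to a thick $Y$. If the triangulation has $a$ vertices, one takes the points of $[0,1]^a$ whose support is a simplex and whose largest coordinate is $1$.

**Theorem 3.** *Let $Y$ be thick and let $i\ge0$. There are constants $c$ and $L_0$, depending only on $Y$ and $i$, such that for all $L\ge L_0$ and all $n\le N_L-c$ the inclusions induce isomorphisms*
$$H_i(\mathcal F^n(Y_L))\cong H_i(F_n(Y)),\qquad H_i(\mathcal D^n(Y_L))\cong H_i(C_n(Y)).$$

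In particular, the abelian statistics on a fine lattice are those of the continuum at every filling fraction less than one.

Theorem 1 also holds for cell complexes, with different constants (Section 5). In that generality part (b) has no integral version, by Theorem 3 and the fact that $H_1(C_n(S^2))=\mathbb Z_{2n-2}$ for $n\ge2$ [9]. We do not know whether it has one for graphs. Our results are homological, and we make no claim about fundamental groups.

## 3. Configuration spaces and difference complexes

We first verify the connectivity of the lattice.

**Lemma 1.** *If $d\ge2$ and $L\ge k$, then $\Lambda^d_L$ is $(k,\lfloor k^{d/(d-1)}\rfloor)$-connected.*

*Proof.* Let $|W|\le k$. In each direction $l$, some hyperplane $\{x_l=t\}$ of the lattice misses $W$. Such hyperplanes are connected, and two in different directions meet, so they all lie in one component of $\Lambda^d_L-W$. A line parallel to an axis that misses $W$ meets one of these hyperplanes, and so lies in the same component.

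Hence the set $Z$ of vertices outside this component projects, along each axis, onto at most $k$ points. The Loomis–Whitney inequality [18] bounds $|Z|^{d-1}$ by the product of the sizes of these $d$ projections. ∎

### 3.1 The difference complex

Let $C$ be the cellular chain complex of $X$. Let $\tilde C$ be the augmented complex, with an extra generator $\varnothing$ in degree $-1$ and $\partial v=\varnothing$ for every vertex $v$. For a set $W$ of vertices, $X-W$ is the subcomplex of cells with no vertex in $W$.

Let $S$ and $R$ be disjoint finite sets of labels. A *placement* assigns a cell to each label in $R$, and a cell or $\varnothing$ to each label in $S$, so that the cells have pairwise disjoint closures. A label assigned $\varnothing$ is *absent*. The placements span a subcomplex
$$T(X;S,R)\subset \tilde C^{\otimes S}\otimes C^{\otimes R},$$
with the usual signs. The degree of a placement is the total dimension of its cells minus the number of absent labels. Equivalently, $T(X;S,R)$ is the total complex of the cube formed by the complexes $C_*(\mathcal F^{J\cup R}(X))$, $J\subset S$, and the forgetful maps.

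We put
$$h=h(X;S,R)=N-|S|-|R|.$$
On a graph, a placement of degree $q$ leaves exactly $h-q$ vertices vacant, where a label on an edge occupies both its ends.

We repeatedly use the fact that a finitely filtered complex has no homology in a given degree if none of its graded pieces has.

### 3.2 Two cases of vanishing

We need two known results. The $a\times b$ *chessboard complex* has a simplex for each non-empty arrangement of non-attacking rooks on an $a\times b$ board.

**Fact 1** [5]. *For $a,b\ge1$, the reduced homology of the $a\times b$ chessboard complex vanishes in dimensions at most $\nu-2$, where $\nu=\min\{a,b,\lfloor(a+b+1)/3\rfloor\}$.*

**Fact 2** [4]. *If $\Delta$ is a simplex with $N$ vertices and $1\le n\le N$, the reduced homology of $\mathcal F^n(\Delta)$ vanishes in degrees less than $N-n$.*

**Lemma 2.** *For any graph $G$, we have $H_q(T(G;S,R))=0$ whenever $q<0$ and $h-q\ge|S|$.*

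*Proof.* Filter by the number $j$ of labels on edges. The graded pieces are direct sums, indexed by the positions of these labels and of the other labels of $R$. Each summand is a shifted augmented chain complex of an $a\times b$ chessboard complex. Here $a\le|S|$ counts the remaining labels of $S$, and $b$ counts the remaining vertices.

A placement of degree $q$ has $t=a+q-j$ rooks, so $t\le a-1$. We may assume $t\ge0$. Its number of vacant vertices is $b-t=h-q\ge a$. Hence $b\ge t+1$ and
$$a+b+1\ge 2a+t+1\ge3(t+1).$$
Thus $\nu\ge t+1$, and Fact 1 applies in dimension $t-1$. ∎

**Lemma 3.** *If $\Delta$ is a simplex, $S\neq\emptyset$ and $h\ge0$, then $H_q(T(\Delta;S,R))=0$ for $q<h$.*

*Proof.* The augmentations of the complexes $C_*(\mathcal F^{J\cup R}(\Delta))$ define a surjection from $T(\Delta;S,R)$ onto the acyclic complex $(\mathbb Z\xrightarrow{=}\mathbb Z)^{\otimes S}$. Filter its kernel by the number of absent labels. The piece belonging to $J$ computes the reduced homology of $\mathcal F^{J\cup R}(\Delta)$, shifted down by $|S\setminus J|$. By Fact 2 it vanishes in degrees less than $N-|J|-|R|-|S\setminus J|=h$. ∎

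## 4. The vanishing theorem

**Definition 2.** Let $G$ be a graph, not necessarily connected. The triple $(G;S,R)$ is *$k$-admissible* if there is an integer $s$ such that
$$G\text{ is }(k,s)\text{-connected},\qquad |S|>s,\qquad h\ge|S|+s.$$

These conditions imply $s\ge k$ and $N>3s$. Hence, for $|W|\le k$, the component of $G-W$ with at least $N-s$ vertices is the unique largest one. We call it the *bulk* of $G-W$. When the labels are understood, we simply call $G$ admissible.

**Theorem 4.** *Let $i\ge-1$. If $(G;S,R)$ is $(6i+6)$-admissible, then $H_q(T(G;S,R))=0$ for all $q\le i$.*

### 4.1 Admissible graphs

To *isolate* a vertex $b$ is to delete all the edges at $b$. The resulting graph is denoted by $G^b$.

**Lemma 4.** *Let $(G;S,R)$ be $k$-admissible.*

1. *Deleting $t\le k$ vertices and at most $t$ labels gives a $(k-t)$-admissible triple.*
2. *If $k\ge1$, isolating a vertex gives a $(k-1)$-admissible triple.*
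3. *Adding edges gives a $k$-admissible triple.*
4. *If $t$ vertices lie outside the bulk of $G$, deleting them and at most $t$ labels gives a $k$-admissible triple.*

*Proof.* In cases 2 and 3 the same $s$ works. In cases 1 and 4 the new graph is $(k-t,s-t)$-connected and $(k,s-t)$-connected respectively. For case 4, note that the bulk of $G-W$ lies inside the bulk of $G$. In both cases $|S|$ does not increase, and each of $|S|$ and $h$ decreases by at most $t$. So the inequalities hold with $s-t$ in place of $s$. ∎

The next lemma provides a junction at which particles can be exchanged.

**Lemma 5.** *A connected $2$-admissible graph $G$ has a vertex $c$ that lies in the bulk of $G-W$ for every $W$ with $|W|\le2$ and $c\notin W$.*

*Proof.* For a set $A$ of vertices, let $\mathrm{nb}(A)$ be the set of vertices outside $A$ that have a neighbour in $A$. If $A$ is non-empty and connected and $|\mathrm{nb}(A)|\le2$, then $A$ is a component of $G-\mathrm{nb}(A)$. So either $|A|\le s$ or $|A|\ge N-s$. In the first case call $A$ a *pocket*. We need a vertex that lies in no pocket, so we may assume that pockets exist.

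Let $A$ be a maximal pocket and choose $c\in\mathrm{nb}(A)$. Suppose that $c$ lies in a pocket $A'$. By maximality $A\not\subset A'$. Since $A$ is connected and contains a neighbour of $c$, it contains a vertex of $\mathrm{nb}(A')$. Therefore
$$\mathrm{nb}(A\cup A')\subset(\mathrm{nb}(A)\setminus\{c\})\cup(\mathrm{nb}(A')\setminus A)$$
has at most two elements. The set $A\cup A'$ is connected and has at most $2s<N-s$ vertices. It is thus a pocket strictly containing $A$, a contradiction. ∎

We prove Theorem 4 by induction on $i$. The case $i=-1$ follows from Lemma 2. **In Sections 4.2–4.4 we fix $i\ge0$ and assume the theorem for all smaller values.** We omit the labels from the notation when they do not change, and write $H(G)=H_i(T(G;S,R))$. The symbol $T_p(G)$ denotes the complex with the label $p$ removed.

### 4.2 Moving vacancies

**Lemma 6.** *If $G$ is $(6i+2)$-admissible, then $H(G^b)\to H(G)$ is surjective for every vertex $b$.*

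*Proof.* A placement uses at most one edge at $b$. So $T(G)/T(G^b)$ is the direct sum, over labels $p$ and neighbours $u$ of $b$, of the complexes $T_p(G-b-u)$ shifted up by one. The corresponding triples are $6i$-admissible by Lemma 4. By induction the quotient has no homology in degree $i$. ∎

We describe moves by means of *tokens*. Let $B$ be a set of vertices of $G$, and let $Z$ be a set of new isolated vertices, the tokens. An injection $f:Z\to B$ embeds $(G-B)\sqcup Z$ in $G$ and gives a chain map
$$\iota_f:T((G-B)\sqcup Z)\to T(G).$$
A token may carry different labels, or none, in the different terms of a chain.

Suppose that $f'$ is obtained from $f$ by *sliding* one token along an edge $e$ of $G$ to a vertex of $B\setminus f(Z)$. Then $\iota_f$ and $\iota_{f'}$ are chain homotopic. The homotopy sends a placement with a label on this token to the placement with that label on $e$, with the usual tensor sign. It sends all other placements to zero.

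**Lemma 7.** *If $G$ is $(6i+3)$-admissible and $b$ lies in its bulk, then $H(G-b)\to H(G)$ is surjective.*

*Proof.* We first show that the image does not depend on $b$. Let $b'$ be a neighbour of $b$. By Lemma 6 applied to $G-b$, every class in $H(G-b)$ comes from $(G-b-b')\sqcup\{*\}$, with the token $*$ at $b'$. Sliding the token to $b$ shows that its image in $H(G)$ comes from $H(G-b')$. Since the bulk is connected, all its vertices give the same image.

It remains to show that these images together span $H(G)$. As $s\ge i+1$, we have
$$h-i-1\ge|S|>s.\tag{1}$$
So every placement of degree at most $i+1$ leaves a vertex of the bulk vacant. The sum $T'$ of the subcomplexes $T(G-b)$, over $b$ in the bulk, therefore satisfies $H_i(T')=H(G)$. These subcomplexes are spanned by subsets of a common basis, so there is a Mayer–Vietoris spectral sequence
$$E^1_{r,q}=\bigoplus_{|B|=r+1}H_q(T(G-B))\ \Longrightarrow\ H_{r+q}(T'),$$
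where $B$ runs over subsets of the bulk.

Let $r\ge1$ and $q=i-r$. If $q\ge0$, then $G-B$ is $(6i+2-r)$-admissible and $6i+2-r\ge6q+6$. So $E^1_{r,q}=0$ by induction. If $q<0$, then $h(G-B)-q=h-i-1$, so $E^1_{r,q}=0$ by (1) and Lemma 2. Hence $E^1_{0,i}$ maps onto $H(G)$. ∎

### 4.3 Moving particles

For distinct vertices $b,b'$, write $b\sim b'$ if the two maps
$$\iota_b,\ \iota_{b'}:H\big((G-b-b')\sqcup\{*\}\big)\to H(G),$$
which put the token at $b$ and at $b'$, are equal. Adjacent vertices are related in this way.

If $b\sim b'$, then moving a token from $b$ to an unused $b'$ does not change the map induced by $\iota_f$ on $H_i$, even when $B$ is larger and other tokens are present. Indeed, the maps before and after the move factor through the same embedding into $(G-b-b')\sqcup\{*\}$.

**Lemma 8.** *If $G$ is connected and $(6i+6)$-admissible, then $b\sim b'$ for all distinct $b,b'$.*

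*Proof.* Take $c$ as in Lemma 5. We first prove $b\sim c$ for all $b\ne c$, by induction on the distance from $b$ to $c$. We may assume that the distance is at least two. Let $a$ be a neighbour of $b$ that is closer to $c$, so that $a\sim c$.

Since $c$ lies in the bulk of $G-b$, it has a neighbour $c_1$ in the bulk of $G-b-c$. Since $c$ lies in the bulk of $G-b-c_1$, it has a neighbour $c_2$ in the bulk of $G-b-c-c_1$.

The graph $G_1=(G-b-c)\sqcup\{*\}$ is isomorphic to $G^b-c$, so it is $(6i+4)$-admissible. Apply Lemma 7 to $G_1$ and $c_1$, and then to $G_1-c_1$ and $c_2$. It follows that every class in $H(G_1)$ comes from
$$G_2=(G-\{b,c,c_1,c_2\})\sqcup\{*\}.$$

If $a\in\{c_1,c_2\}$, slide $*$ from $b$ through $a$ to $c$. This proves $b\sim c$.

Otherwise apply Lemma 6 to the $(6i+2)$-admissible graph $G_2$ and the vertex $a$. Every class then comes from
$$(G-\{a,b,c,c_1,c_2\})\sqcup\{*,\dagger\},$$
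with a second token $\dagger$ at $a$. Starting with $*$ at $b$, perform the usual exchange at a junction:
$$\dagger:\ a\to c\to c_1,\qquad *:\ b\to a\to c\to c_2,\qquad \dagger:\ c_1\to c\to a,\qquad *:\ c_2\to c.$$
Each step moves a token to an unused vertex, either along an edge or between $a$ and $c$. So no step changes the map to $H(G)$. At the end $\dagger$ is back at $a$ and $*$ is at $c$. Hence $b\sim c$.

Finally let $b,b'\ne c$. Then $c$ lies in the bulk of the $(6i+4)$-admissible graph $(G-b-b')\sqcup\{*\}$. By Lemma 7 it suffices to consider classes coming from $(G-\{b,b',c\})\sqcup\{*\}$. For these we can move the token from $b$ to $c$ and then from $c$ to $b'$. ∎

### 4.4 Proof of Theorem 4

Only the degree $q=i$ remains to be treated.

*Reduction to connected graphs.* Filter $T(G)$ by the number of labels placed outside the bulk plus the number of those that lie on edges. The graded pieces are sums of complexes $T(G_0;S',R')$, where $G_0$ is the bulk, shifted up by non-negative amounts. These triples are $(6i+6)$-admissible by Lemma 4. We may therefore assume that $G$ is connected.

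*Adding an edge.* Let $e$ join non-adjacent vertices $b,b'$. As in Lemma 6, the quotient $T(G+e)/T(G)$ is the sum of the complexes $T_p(G-b-b')$ shifted up by one. This gives an exact sequence
$$\bigoplus_pH_i(T_p(G-b-b'))\xrightarrow{\ \delta\ }H(G)\to H(G+e).$$
Fix $p$ and write its tensor factor first. For a cycle $\xi$ in the $p$th summand, $\delta[\xi]=[(b'-b)\otimes\xi]$. We construct a cycle $z$ of $T((G-b-b')\sqcup\{*\})$ with
$$\iota_{b'}z-\iota_bz=(b'-b)\otimes\xi.$$

If $p\in R$, take $z=*\otimes\xi$. If $p\in S$, then $\partial(*\otimes\xi)=\varnothing\otimes\xi$ is a cycle of degree $i-1$ in $T(G-b-b')$. By induction it equals $\partial\eta$ for some chain $\eta$ of that complex, and we take $z=*\otimes\xi-\eta$.

Lemma 8 now gives $\delta=0$, so $H(G)\to H(G+e)$ is injective. The graph $G+e$ is again connected and $(6i+6)$-admissible. Repeating the argument, $H(G)$ injects into $H(K_N)$.

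*The complete graph.* Let $\Delta$ be the simplex with $1$-skeleton $K_N$. Since $h>i$, Lemma 3 gives $H_i(T(\Delta))=0$. It is therefore enough to show that $T(\Delta)/T(K_N)$ has no homology in degree $i+1$.

Filter this quotient by the total dimension $D$ of the occupied cells of dimension at least two. The graded pieces are sums of complexes $T(K_N-W;S',R')$ shifted up by $D\ge2$. If there are $r$ such cells, then $r$ labels have been removed and $|W|=D+r\le3D/2$. The new value of $h$ is $h-D$.

We need vanishing in degree $q=i+1-D\le i-1$. If $q\ge0$, it follows by induction, because
$$6i+6-3D/2\ge6q+6.$$
If $q<0$, it follows from Lemma 2, because $(h-D)-q=h-i-1\ge|S|$. Hence $H(K_N)=0$. ∎

### 4.5 Cell complexes

Let $X$ be a finite regular cell complex whose $1$-skeleton $\Gamma$ is simple. Fix an integer $\lambda\ge2$ such that every cell of dimension $d\ge1$ has at most $\lambda d$ vertices. For simplicial complexes and square complexes, $\lambda=2$ will do.

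**Proposition 1.** *Let $i\ge0$, and suppose that $\Gamma$ is $(k,s)$-connected with $k\ge\max\{6,\lambda\}(i+1)$. If $|S|=s+1$ and $h\ge\lambda(s+i+1)$, then $H_q(T(X;S,R))=0$ for $q\le i$.*

*Proof.* The triple $(\Gamma;S,R)$ is $k$-admissible. Filter by $D$ as above. The graded pieces are sums of complexes $T(\Gamma-W;S',R')$ shifted up by $D\ge0$, where $|W|\le\lambda D$ and at most $|W|$ labels have been removed. We need vanishing in degree $q-D$.

If $q-D\ge0$, this follows from Lemma 4 and Theorem 4, since $k-\lambda D\ge6(q-D+1)$. If $q-D<-|S|$, there are no chains of that degree. In the remaining case $q-D<0$ and $D\le s+i+1$. Then
$$h(\Gamma-W;S',R')-(q-D)\ \ge\ h-(\lambda-1)D-i\ \ge\ s+1,$$
and Lemma 2 applies. ∎

## 5. The building-up principle for $n$ particles

### 5.1 The $s$-particle approximation

Enlarge $\tilde C$ to a complex $\hat C$ by adding a generator $\circ$ in degree $0$, with $\partial\circ=-\varnothing$. Let $Q_I\subset\hat C^{\otimes I}$ be spanned by the basis tensors whose cells have pairwise disjoint closures.

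The projection $Q_I\to C_*(\mathcal F^I(X))$ that kills every tensor containing $\circ$ or $\varnothing$ is a quasi-isomorphism. To see this, filter its kernel by the number of labels on cells plus the total dimension of those cells. The graded pieces are sums of shifted non-empty tensor powers of the acyclic complex spanned by $\circ$ and $\varnothing$.

The chain map $C\to\hat C$ that sends each vertex $v$ to $v+\circ$ and fixes the other cells induces a section
$$\sigma:C_*(\mathcal F^I(X))\to Q_I$$
of this projection. So $\sigma$ is a quasi-isomorphism too. It commutes with relabelling. It also commutes with forgetting a label, if on $Q_I$ this is defined by the functional $\hat C\to\mathbb Z$ that is $1$ on $\circ$ and $0$ on the other generators.

The tensors with more than $s$ entries different from $\circ$ span a subcomplex $E_I\subset Q_I$, which these operations respect. Define
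$$P_I(X)=Q_I/E_I.$$
This complex is assembled from configurations of at most $s$ particles. Filtering it by the number of entries different from $\circ$ gives the associated graded complex
$$\bigoplus_{S\subset I,\ |S|\le s}T(X;S,\emptyset).\tag{2}$$

**Theorem 5.** *Suppose that one of the following holds.*

1. *$X$ is a $(6i+6,s)$-connected graph and $|I|\le N-2s-1$.*
2. *$X$ is a cell complex as in Proposition 1 and $|I|\le N-\lambda(s+i+1)$.*

*Then $C_*(\mathcal F^I(X))\to P_I(X)$ induces isomorphisms on homology and cohomology, with any coefficient group, in degrees at most $i$.*

*Proof.* All the complexes are bounded and free over $\mathbb Z$, so it suffices to show that $H_q(E_I)=0$ for $q\le i$.

Identify $I$ with $\{1,\dots,n\}$. For a basis tensor of $E_I$, let $S$ consist of the first $s+1$ labels whose entries differ from $\circ$. Let $R$ be the set of all labels greater than $\max S$. Each term of the differential either preserves $S$ or lowers the sum of its elements. Filter $E_I$ by this sum.

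In the graded piece belonging to $S$, the labels outside $S\cup R$ are fixed at $\circ$. The labels of $S$ have entries in $\tilde C$, and those of $R$ have entries in $\hat C$. Kill the tensors in which some label of $R$ has entry $\circ$ or $\varnothing$. By the argument used for $Q_I$, this is a quasi-isomorphism onto $T(X;S,R)$.

We have $|S|=s+1$ and $h(X;S,R)\ge N-n$. Theorem 4, or Proposition 1, now gives the required vanishing. ∎

### 5.2 Proof of Theorem 1

An *FI-module* is a functor from finite sets and injections to abelian groups. It is *induced from degrees at most $s$* if it has the form
$$I\mapsto\bigoplus_{S\subset I,\ |S|\le s}W_S,$$
where $W$ is a functor on finite sets and bijections. We use two standard results.

**Fact 3** (Gan and Li [10], using Church and Ellenberg [7]). *Let $M$ be a cohomology module of a bounded complex of FI-modules induced from degrees at most $s$. Then $M$ is generated in degrees at most $2s+1$ and presented in degrees at most $2s+2$. Consequently $M_I=\operatorname{colim}_{J\subset I,\,|J|\le2s+2}M_J$ for every $I$.*

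**Fact 4** (Church, Ellenberg and Farb [8, §3]). *Let $M$ be a subquotient of a finitely generated rational FI-module induced from degrees at most $s$. Suppose that the maps of coinvariants $(M_{a+n})_{S_n}\to(M_{a+n+1})_{S_{n+1}}$ are isomorphisms for all $a\ge0$ and $n\ge s$. Then for $n\ge2s$ the characters of the $M_n$ are given by one polynomial of degree at most $s$ in the numbers of cycles of each length.*

The complexes $P_I(\Gamma)$ are defined for all finite sets $I$, however large. By (2), the cochains $\operatorname{Hom}(P_I(\Gamma),A)$ form a bounded complex of FI-modules induced from degrees at most $s$. Let $M$ be its $i$th cohomology. By Theorem 5,
$$M_I\cong H^i(\mathcal F^I(\Gamma);A)\qquad\text{for }|I|\le N-2s-1,$$
compatibly with relabelling and the forgetful maps. Part (a) follows from Fact 3.

Now take $A=\mathbb Q$. The $S_n$-coinvariants of an induced module, evaluated on a set of $a+n$ elements, are
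$$\bigoplus_{S'\subset\{1,\dots,a\}}\ \bigoplus_{0\le l\le\min\{n,\,s-|S'|\}}\big(W_{S'\sqcup\{1,\dots,l\}}\big)_{S_l}.$$
For $n\ge s$, passing from $n$ to $n+1$ is an isomorphism on these. Taking coinvariants is exact over $\mathbb Q$, so the same holds for $M$. Fact 4 gives (c). The case $a=0$ gives (b), because $H^i(\mathcal D^n(\Gamma);\mathbb Q)\cong H^i(\mathcal F^n(\Gamma);\mathbb Q)_{S_n}$. ∎

The same proof establishes Theorem 1 for the cell complexes of Proposition 1, in the range $n\le N-\lambda(s+i+1)$.

## 6. Comparison with the continuum

Theorem 5 reduces Theorem 3 to the following statement about dilute systems, which is proved in the appendix.

**Lemma 9.** *Let $Y$ be a union of faces of a cube. If $L\ge n$, the inclusion $\mathcal F^n(Y_L)\to F_n(Y)$ is an isomorphism on homology.*

*Proof of Theorem 3.* Let $Y$ have $\mu$ maximal faces, and put
$$\lambda=2^{\dim Y},\qquad k=\max\{6,\lambda\}(i+2),\qquad s=\mu k^2,\qquad c=\lambda(s+i+2),\qquad L_0=2s.$$

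We first check that the $1$-skeleton of $Y_L$ is $(k,s)$-connected for all $L\ge L_0$. Delete at most $k$ vertices. By Lemma 1, the lattice in each maximal face retains a component that misses at most $k^2$ of its vertices. Two faces sharing an edge have at least $L+1>2k^2$ common vertices, so their large components meet. Since $Y$ is thick, all these components lie in a single one, which misses at most $\mu k^2$ vertices.

Now let $L\ge L_0$ and $n\le N_L-c$, and let $I=\{1,\dots,n\}$. Choose a multiple $L'$ of $L$ with $L'\ge n$. The subdivision chain map from $Y_L$ to $Y_{L'}$ preserves the augmentation and the disjointness of cells. It therefore induces a commutative square
$$\begin{array}{ccc}
C_*(\mathcal F^I(Y_L))&\longrightarrow&P_I(Y_L)\\
\downarrow&&\downarrow\\
C_*(\mathcal F^I(Y_{L'}))&\longrightarrow&P_I(Y_{L'}),
\end{array}$$
whose left map is induced by the inclusion of spaces.

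By Lemma 9, $\mathcal F^J(Y_L)\to\mathcal F^J(Y_{L'})$ is an isomorphism on homology for $|J|\le s$. Each summand of (2) is filtered by shifted chain complexes of such spaces, so the right map is a quasi-isomorphism. By Theorem 5, the horizontal maps are isomorphisms on homology in degrees at most $i+1$. Hence so is the left map. Applying Lemma 9 to $L'$, we conclude that $\mathcal F^n(Y_L)\to F_n(Y)$ is an isomorphism on homology in degrees at most $i+1$.

The mapping cone of this map on singular chains is a non-negatively graded complex of free $\mathbb Z[S_n]$-modules, exact in degrees at most $i+1$. Its coinvariants are then exact in the same degrees. This proves the assertion for $\mathcal D^n(Y_L)\to C_n(Y)$. ∎

## 7. Particle–hole symmetry and the optimal range

### 7.1 An action of $\mathfrak{sl}_2$

Let $\Gamma$ be any graph. Attach to each vertex $v$ commuting variables $x_v$ and $y_v$, meaning occupied and vacant. Attach to each oriented edge $e=u\to v$ an exterior variable of degree one, with
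$$\partial e=x_vy_u-x_uy_v.$$
A cell of $\mathcal D^n(\Gamma)$ corresponds to a product of pairwise disjoint edges, multiplied by $x_v$ or $y_v$ for each remaining vertex. This identifies $\bigoplus_nC_*(\mathcal D^n(\Gamma))$ with the part of a Koszul complex in which every vertex occurs exactly once. It is the Koszul complex on the generators of the binomial edge ideal of $\Gamma$, in the sense of [14].

Let $\mathfrak{sl}_2$ act on every pair $(x_v,y_v)$ by its standard representation, and trivially on the edges. The determinants $\partial e$ are invariant, so the action commutes with $\partial$. On $0$-chains this is the familiar spin symmetry of the Heisenberg model. A cell with $n$ particles, $j$ of them on edges, has weight $(n-j)-(N-n-j)=2n-N$. The representation theory of $\mathfrak{sl}_2$ now gives the following.

**Proposition 2.** *For every graph and every $j$, the sum $\bigoplus_nH_j(\mathcal D^n(\Gamma);\mathbb Q)$ is a representation of $\mathfrak{sl}_2$ in which the $n$th summand has weight $2n-N$. Hence $b_j(\mathcal D^n(\Gamma))$ is unimodal in $n$ and symmetric under $n\mapsto N-n$. For $n\le N/2$, the difference $b_j(\mathcal D^n(\Gamma))-b_j(\mathcal D^{n-1}(\Gamma))$ is the dimension of the kernel of $\sum_vy_v\,\partial/\partial x_v$ on $H_j(\mathcal D^n(\Gamma);\mathbb Q)$.*

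### 7.2 Separators obstruct stability

**Proposition 3.** *Let $j\ge1$, and let $e_1,\dots,e_j$ be edges lying respectively on pairwise disjoint cycles $\gamma_1,\dots,\gamma_j$ of $\Gamma$. Suppose that the vertices not on these edges are partitioned into sets $A$ and $B$ with no edge between them. Suppose also that each of $A$ and $B$ contains at least $r$ vertices on none of the cycles. Then*
$$b_j(\mathcal D^n(\Gamma))>b_j(\mathcal D^{n-1}(\Gamma))\qquad\text{for }j\le n\le j+r.$$

*Proof.* Orient each $\gamma_t$, and let
$$z_t=\sum_{e\in\gamma_t}e\prod_{v\in\gamma_t,\ v\notin e}y_v$$
be the cycle in which one particle goes round $\gamma_t$. For $1\le l\le n-j$ choose distinct vertices $a_l\in A$ and $b_l\in B$ off the cycles. Their existence implies $n\le N/2$. Put
$$z=z_1\cdots z_j\prod_{l=1}^{n-j}(x_{a_l}y_{b_l}-x_{b_l}y_{a_l})\prod_wy_w,$$
where $w$ runs over the unused vertices. This is a $j$-cycle of $\mathcal D^n(\Gamma)$, and $\sum_vy_v\,\partial/\partial x_v$ annihilates each factor. By Proposition 2 it suffices to show that $z$ is not a rational boundary.

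Define a $j$-cochain $\phi$ by taking the coefficient of $e_1\cdots e_j$ and setting $y_v=1$ everywhere, $x_v=1$ on $A$, and $x_v=0$ on $B$. An edge disjoint from $e_1,\dots,e_j$ has both ends in $A$ or both ends in $B$, so its boundary vanishes under this substitution. Thus $\phi$ is a cocycle. Finally, $\phi(z)=\pm1$. ∎

Taking $e_1$ to be the middle rung of a ladder gives the example of Section 2.1.

The proposition also shows that the number $6i+6$ in Theorem 1 cannot be replaced by anything less than $2i$. Take two large complete graphs and add $2i$ vertices adjacent to all others. The resulting graph is $(2i-1,2i-1)$-connected, but $b_i(\mathcal D^n)$ increases over a range of $n$ proportional to its size.

### 7.3 Proof of Theorem 2

The range of constancy follows from Theorem 1(b) and Lemma 1, with $s=\lfloor(6i+6)^{d/(d-1)}\rfloor$.

For the other assertion, let $m$ be the largest even integer with $m\ge0$ and $dm^{d-1}/2\le i$. Only finitely many $i$ have $m=0$, and for these the claimed range is empty if $c_d$ is small. So assume $m\ge2$.

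Let $A=\{0,\dots,m-1\}^d$. The neighbours of $A$ outside $A$ form $d$ disjoint layers
$$\Sigma_l=\{x:\ x_l=m,\ \ 0\le x_{l'}<m\text{ for }l'\ne l\}.$$
Each layer has a perfect matching, since $m$ is even. Complete each matching edge in $\Sigma_l$ to a square, using its translate in the hyperplane $x_l=m+1$. This gives $dm^{d-1}/2$ disjoint cycles whose chosen edges separate $A$ from the rest of the lattice.

Add further disjoint squares far from $A$, each with a chosen edge, until there are $i$ cycles. For large $L$, Proposition 3 applies with $j=i$ and $r=m^d$. By the choice of $m$, we have $m^d\ge c_d\,i^{d/(d-1)}$ for a suitable $c_d>0$. ∎

## Appendix

We prove Lemma 9. Results of this kind are due to Abrams for graphs [1], to Alpert, Bauer, Kahle, MacPherson and Spendlove for rectangles [2], and to Wawrykow for surfaces [22].

Rescale so that $Y\subset[0,L]^a$ and the cells of $Y_L$ are unit cubes. For real $t,t'$, write $t\ll t'$ if $\lceil t\rceil<\lfloor t'\rfloor$. A tuple in $Y^n$ lies in $\mathcal F^n(Y_L)$ exactly when every two of its points are related by $\ll$, in one order or the other, in some coordinate.

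For $0<\varepsilon\le1$, let $F^\varepsilon\subset Y^n$ be defined in the same way using the weaker relation $t+\varepsilon\le t'$. Every compact subset of $F_n(Y)$ lies in some $F^\varepsilon$. It therefore suffices to show that $\mathcal F^n(Y_L)\to F^\varepsilon$ is an isomorphism on homology.

Choose a face of $Y$ for each label, and a coordinate and an order for each pair of labels. Each such choice defines a compact polyhedron in $F^\varepsilon$ and a smaller one in $\mathcal F^n(Y_L)$. These polyhedra cover the two spaces. By Mayer–Vietoris it is enough to show that corresponding intersections are both empty or both contractible.

An intersection in $F^\varepsilon$ is a product, over the $a$ coordinates, of convex sets $U\subset[0,L]^n$. Each $U$ is defined by pinning some variables $t_p$ to $0$ or $L$ and imposing $t_p+\varepsilon\le t_q$ for certain pairs $p\to q$. The corresponding factor $U'\subset U$ has $t_p\ll t_q$ instead. We must show that $U'$ is contractible whenever $U$ is non-empty.

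Suppose that $U$ is non-empty. Then the relation $\to$ has no cycles, and no label is pinned to both ends. A label pinned to $0$ has no predecessor, and a label pinned to $L$ has no successor. Put $t^0_p=L$ if $p$ is pinned to $L$. Otherwise let $t_p^0$ be the number of steps in the longest chain ending at $p$. Since $L\ge n$, the point $t^0$ lies in $U'$. By induction along chains, every $t\in U'$ satisfies $t_p\ge t^0_p$ for all $p$.

List the labels so that each comes after its predecessors, and lower the variables $t_p$ linearly to $t_p^0$, one at a time in this order. When $t_p$ moves, its predecessors are already at integers smaller than $t_p^0$, so their conditions remain valid. Lowering $t_p$ also preserves the conditions with its successors. This contracts $U'$ to $t^0$. ∎
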